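# A short consistency proof for generalised Dirichlet process priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hjort's generalised Dirichlet process is a stick-breaking prior whose proportions are drawn independently from a distribution $H$. We give a short proof that its posterior is consistent for means under every atom-free true distribution. The argument combines symmetry of the posterior weights with a telescoping inequality, and needs first moments only. It applies whenever zero belongs to the support of $H$. This condition is absent from the original statement, but we show that the conclusion is false for every $H$ that violates it.

**Key words:** *consistency, exchangeable weights, nonparametric Bayes, random means, stick-breaking*

## 1. Introduction and summary

The Dirichlet process of Ferguson (1973) has an explicit posterior, from which consistency can be read off. Most of its relatives are less accommodating. This note concerns the class introduced by Hjort (2000). Let $B_1,B_2,\ldots$ be independent with distribution $H$ on $(0,1)$, and independently let $\xi_1,\xi_2,\ldots$ be a sample from a distribution $P_0$ on a Polish space. With $\bar B_j=1-B_j$, the prior ${\rm GD}(H,P_0)$ is the law of

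$$P=\sum_{j=1}^\infty\gamma_j\,\delta(\xi_j),\qquad \gamma_j=\bar B_1\cdots\bar B_{j-1}B_j. \tag{1.1}$$

The choice $H={\rm Beta}(1,b)$ returns the Dirichlet process (Sethuraman, 1994).

The main asymptotic result of Hjort (2000) is the proposition of his Section 7.2. It says that if the data come from an atom-free $P_{\rm true}$, then the posterior of $\theta=\int g\,dP$ almost surely concentrates at $g^*=\int g\,dP_{\rm true}$, whenever the latter is finite. His argument, the only one known to us, computes the exact posterior variance by way of nine sequences of constants.

The statement needs two qualifications. First, it places no restriction on $H$, but it is true precisely when

$$H\{(0,\varepsilon)\}>0\quad\text{for every }\varepsilon>0. \tag{1.2}$$

All Beta distributions satisfy (1.2). Second, $g$ must also be controlled under $P_0$. Hjort assumes $\int|g|\,dP_0<\infty$ for his posterior mean formula and $\int g^2\,dP_0<\infty$ for his variance formula. We assume only the former, and no moment of order below one can replace it.

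For other discrete priors, see James (2008) on the Pitman–Yor process, De Blasi, Lijoi and Prünster (2013) on Gibbs-type priors, and Jang, Lee and Lee (2010), who give criteria for species sampling priors under conditions on the prediction rule. We use none of these results, but several of our ingredients are borrowed. The latent labels are those of Sethuraman (1994) and Hjort (2000, Section 8). Conditioning on the first stick is a standard device; see Gnedin and Pitman (2005, Example 2). The two recursions it gives are equivalent to Hjort's for his $a_n$ and $d_n$, and the treatment of $w_n$ below is his. The second moment identity for exchangeable weights is familiar from the weighted bootstrap; see Præstgaard and Wellner (1993). The simplification lies in seeing that these two recursions are enough, and that the second can be bounded by telescoping without being solved.

Sections 2–4 contain the whole proof. Section 5 shows by counterexamples that the two qualifications are needed, and Section 6 has remarks on rates and on the original argument.

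## 2. The posterior when data are distinct

Given the $B_j$s and $\xi_j$s, draw labels $J_1,J_2,\ldots$ independently with probabilities $\gamma_j$. Then $X_i=\xi_{J_i}$ is a sample from $P$. Let $D_n$ be the event that $J_1,\ldots,J_n$ are distinct, and let $a_n=\Pr(D_n)>0$. Write $\Pr_n$ and ${\rm E}_n$ for probability and expectation given $D_n$. Call $j$ *unused* if it is not among $J_1,\ldots,J_n$.

Distinct observations force $D_n$. Given $D_n$, the $B_j$s and the labels, the observations are an i.i.d. sample from $P_0$, independent of the unused $\xi_j$s. Their values therefore carry no further information about the weights. So for distinct data $x_1,\ldots,x_n$ the posterior is the law under $\Pr_n$ of

$$P=\sum_{i=1}^nW_i\,\delta(x_i)+\sum_{j\ \rm unused}\gamma_j\,\delta(\xi_j),\qquad W_i=\gamma_{J_i}. \tag{2.1}$$

Here the $\xi_j$s are still i.i.d. from $P_0$ and independent of weights and labels, and $W_1,\ldots,W_n$ are exchangeable.

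Formula (2.1) fixes a version of the posterior at all distinct data. It agrees with Hjort's, which conditions on shrinking windows around the $x_i$s. Indeed, disjoint windows also force $D_n$, and conditioning on them only replaces each $x_i$ in (2.1) by a draw from $P_0$ restricted to its window.

Two numbers will control the posterior:

$$w_n={\rm E}_n\Bigl(1-\sum_{i=1}^nW_i\Bigr),\qquad u_n={\rm E}_n\sum_{i=1}^nW_i^2 .$$

Since $1-\sum_i W_i$ is the chance that one more label is new, $w_n=a_{n+1}/a_n$. With $P_n$ the empirical distribution, (2.1) and symmetry give the posterior mean $w_nP_0+(1-w_n)P_n$, which is Hjort's formula (5.4).

## 3. The weights become small

Write $M_{i,j}=\int s^i(1-s)^j\,dH(s)$.

**Lemma.** *For every $H$, $w_n\to0$. Under (1.2), also $u_n\to0$.*

**Proof.** Given $B_1$, each label equals 1 with probability $B_1$, independently of the others. The remaining labels, reduced by one, are a sample from the weights $\gamma_{j+1}/\bar B_1$. These weights are a copy of the original ones, independent of $B_1$.

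On $D_n$, either no label equals 1 or exactly one does. In the first case $\sum_i W_i^2$ is $\bar B_1^2$ times the corresponding sum for the copy, and in the second $B_1^2$ is added to this. Hence, with $a_0=1$ and $u_0=0$,

$$\begin{aligned}
a_n&=M_{0,n}\,a_n+na_{n-1}M_{1,n-1},\\
a_nu_n&=M_{0,n+2}\,a_nu_n+na_{n-1}(M_{3,n-1}+M_{1,n+1}u_{n-1}).
\end{aligned} \tag{3.1}$$

The first line gives

$$w_n=\frac{(n+1)M_{1,n}}{1-M_{0,n+1}}. \tag{3.2}$$

This tends to zero by dominated convergence, because $(n+1)s(1-s)^n$ and $(1-s)^{n+1}$ are bounded by 1 and tend to zero on $(0,1)$.

Eliminating $na_{n-1}/a_n$ from (3.1) gives

$$M_{1,n-1}u_n=\frac{1-M_{0,n}}{1-M_{0,n+2}}\,(M_{3,n-1}+M_{1,n+1}u_{n-1})\le M_{3,n-1}+M_{1,n}u_{n-1}. \tag{3.3}$$

Fix $\varepsilon\in(0,1)$ and consider

$$\frac{M_{3,n-1}-\varepsilon M_{2,n-1}}{(1-\varepsilon)^{n-1}}=\int(s-\varepsilon)\,s^2\Bigl(\frac{1-s}{1-\varepsilon}\Bigr)^{n-1}dH(s).$$

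The range $s\ge\varepsilon$ contributes at most 1. The contribution of $s<\varepsilon$ tends to $-\infty$, by (1.2) and monotone convergence. Thus for all $n$ beyond some $m$,

$$M_{3,n-1}\le\varepsilon M_{2,n-1}=\varepsilon\,(M_{1,n-1}-M_{1,n}).$$

Inserted in (3.3), this says

$$\frac{u_n-\varepsilon}{M_{1,n}}\le\frac{u_{n-1}-\varepsilon}{M_{1,n-1}}\qquad\text{for }n>m.$$

As $u_m\le1$, we get $u_n\le\varepsilon+M_{1,n}/M_{1,m}$. The right hand side tends to $\varepsilon$, which was arbitrary. ∎

## 4. Consistency

**Proposition.** *Let the prior be ${\rm GD}(H,P_0)$ with $H$ satisfying (1.2), and let the data be i.i.d. from an atom-free $P_{\rm true}$. If $g$ is integrable under $P_0$ and $P_{\rm true}$, then*

$${\rm E}\,(|\theta-g^*|\mid{\rm data})\to0\quad\text{almost surely}.$$

*In particular, $\theta\mid{\rm data}\to_p g^*$ for almost every data sequence.*

**Proof.** The data are almost surely distinct, so (2.1) applies. Put $\theta_n=\int g\,dP_n$ and $y_i=g(x_i)-\theta_n$. Then $\theta-\theta_n=S(g)+R$, where

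$$S(g)=\sum_{i=1}^nW_iy_i,\qquad R=\sum_{j\ \rm unused}\gamma_j\{g(\xi_j)-\theta_n\}.$$

Since ${\rm E}_nW_i\le1/n$, and since the unused $\xi_j$s are independent of the weights,

$${\rm E}_n|S(g)|\le2\int|g|\,dP_n,\qquad {\rm E}_n|R|\le w_n\int|g-\theta_n|\,dP_0 .$$

The $y_i$s sum to zero, so $\sum_{i\ne k}y_iy_k=-\sum_iy_i^2$. For $n\ge2$, exchangeability therefore gives

$${\rm E}_nS(g)^2=({\rm E}_nW_1^2-{\rm E}_nW_1W_2)\sum_{i=1}^ny_i^2\le u_n\int g^2\,dP_n. \tag{4.1}$$

Now $S$ is linear in $g$. Apply (4.1) to $gI\{|g|\le K\}$, and the first moment bound to $gI\{|g|>K\}$. The result is

$${\rm E}_n|\theta-\theta_n|\le K\sqrt{u_n}+2\int_{|g|>K}|g|\,dP_n+w_n\int|g-\theta_n|\,dP_0 .$$

By the strong law, almost surely $\theta_n\to g^*$ and the middle term tends to $2\int_{|g|>K}|g|\,dP_{\rm true}$ for every integer $K$. The other two terms vanish in the limit by the lemma. Let $K\to\infty$. ∎

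**Remark.** Applying the proposition to finitely many bounded functions at a time shows that each set-wise or weak neighbourhood of $P_{\rm true}$ has posterior probability tending to 1 almost surely.

## 5. Can the conditions be dropped?

**5.1. Proportions bounded away from zero.** Suppose (1.2) fails, so that $B_1\ge c$ almost surely for some $c>0$. Let $P_{\rm true}$ be any atom-free distribution, and choose a set $A$ with $0<P_{\rm true}(A)<c$.

The two terms in the first line of (3.1) show that label 1 is used with $\Pr_n$-probability $1-M_{0,n}$. By symmetry, $\Pr_n(J_i=1)=(1-M_{0,n})/n$ for each $i$. If $J_i=1$ and $x_i\in A$, then $P(A)\ge B_1\ge c$. Consequently, almost surely,

$$\Pr\{P(A)\ge c\mid{\rm data}\}\ge(1-M_{0,n})P_n(A)\to P_{\rm true}(A)>0 .$$

The posterior of $P(A)$ does not concentrate at $P_{\rm true}(A)$. Thus (1.2) is necessary as well as sufficient, at every atom-free $P_{\rm true}$.

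**5.2. Heavy tails under the base measure.** Let $H={\rm Beta}(a,b)$. For fixed real $i\ge0$, as $n\to\infty$,

$$M_{i,n}=\frac{\Gamma(a+b)\,\Gamma(a+i)\,\Gamma(b+n)}{\Gamma(a)\,\Gamma(b)\,\Gamma(a+b+i+n)}\sim\frac{\Gamma(a+b)\,\Gamma(a+i)}{\Gamma(a)\,\Gamma(b)}\,n^{-a-i}. \tag{5.1}$$

Take $g\ge0$ with $P_0(g>t)=t^{-\alpha}$ for $t\ge1$, where $\alpha>0$ and $a+\alpha<1$. Then $\theta$ is almost surely finite, since ${\rm E}\,\theta^p\le\int g^p\,dP_0\,\sum_j{\rm E}\,\gamma_j^p<\infty$ for $0<p<\alpha$. We show that its posterior distributions are not even tight, whatever the distinct data may be.

The decomposition behind (3.1) describes the sticks under $\Pr_m$ as follows.

- With probability $M_{0,m}$ the first stick is unused, $B_1$ has law proportional to $(1-s)^m\,dH(s)$, and the later sticks start afresh under $\Pr_m$.
- Otherwise it is used, $B_1$ has law proportional to $s(1-s)^{m-1}\,dH(s)$, and the later sticks start afresh under $\Pr_{m-1}$.

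Under $\Pr_{2n}$ the sticks thus come in independent blocks, indexed by $m=2n,2n-1,\ldots,1$, each ending with a used stick. The mean $q_m$ of the product of the $\bar B_j$s in block $m$ satisfies

$$q_m=M_{0,m+1}\,q_m+(1-M_{0,m})M_{1,m}/M_{1,m-1}.$$

So $q_m=\delta_m/\delta_{m-1}$, where $\delta_m=M_{1,m}/(1-M_{0,m+1})$. Let $Z$ be the product of the $\bar B_j$s over the blocks with $n<m\le2n$. Its mean is $\delta_{2n}/\delta_n\to2^{-1-a}>1/4$. As $Z\le1$, we have $\Pr_{2n}(Z\ge1/8)\ge1/8$ for large $n$.

Fix $K\ge1$. Block $m$ opens with an unused stick satisfying $B_jg(\xi_j)>K$ with probability $K^{-\alpha}M_{\alpha,m}$. By (5.1), the sum of these probabilities over $n<m\le2n$ tends to infinity. By independence, at least one of these blocks opens in this way, with probability tending to 1. In that case $\theta\ge\gamma_jg(\xi_j)>ZK$. Hence

$$\liminf_{n\to\infty}\ {\Pr}_{2n}(\theta>K/8)\ge1/8\quad\text{for every }K\ge1 .$$

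For small $a$ we may take $\alpha$ as near 1 as we like. So in the proposition, integrability under $P_0$ cannot be weakened to $\int|g|^p\,dP_0<\infty$ for any $p<1$.

## 6. Concluding remarks

**6.1. The speed of concentration.** Suppose $g$ is square integrable under $P_0$ and $P_{\rm true}$, with variance $\sigma^2$ under the latter. Since $\sum_i y_i=0$ and $R$ is symmetric in the labels, $S(g)$ has mean zero and is uncorrelated with $R$. The identity in (4.1) then yields

$${\rm Var}(\theta\mid{\rm data})=\frac{nu_n-{\rm E}_n(\sum_iW_i)^2}{n-1}\cdot\frac1n\sum_{i=1}^ny_i^2+{\rm Var}_nR .$$

Here ${\rm E}_n(\sum_iW_i)^2\to1$, and ${\rm Var}_nR\le w_n\int(g-\theta_n)^2\,dP_0$ by the Cauchy–Schwarz inequality.

For $H={\rm Beta}(a,b)$, (3.2) and (5.1) give $w_n\sim a\,\Gamma(a+b)\,\Gamma(b)^{-1}n^{-a}$. With $N=a+b+n$, the equality in (3.3) reads

$$u_n=\{1+O(n^{-1-a})\}\,\frac{(a+1)(a+2)+(b+n-1)(b+n)\,u_{n-1}}{N(N+1)} .$$

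Thus $z_n=nu_n$ satisfies

$$z_n=\Bigl\{1-\frac{2a+1+o(1)}n\Bigr\}z_{n-1}+\frac{(a+1)(a+2)+o(1)}n .$$

For large $n$ this is a convex combination of $z_{n-1}$ and a number tending to $(a+1)(a+2)/(2a+1)$. The weights on the latter have a divergent sum, so $z_n$ has the same limit. Almost surely, then,

$${\rm Var}(\theta\mid{\rm data})=\frac{a^2+a+1}{2a+1}\,\frac{\sigma^2}{n}+o(n^{-1})+O(n^{-a}).$$

This confirms the bound $O(w_n)$ that Hjort states after his proposition when $a\le1$. For $a>1$ and $\sigma>0$ that bound fails: the prior's weight in the posterior mean is of order $n^{-a}$, but the variance is of exact order $1/n$.

**6.2. Where the support condition was lost.** In Hjort's notation our $u_n$ is $nd_n/a_n$. Just before his formula (6.7), the product $a_j/j!=\delta_{j-1}\cdots\delta_1$ is entered as $\delta_j\cdots\delta_1$. The extra factor makes $u_n$ appear to be $O(w_n)$ for every $H$. In fact the two sequences do different jobs. The convergence $w_n\to0$ always holds and makes the posterior mean consistent. The convergence $u_n\to0$, which requires (1.2), keeps the posterior from putting a large atom at a randomly chosen observation.
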